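\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\ser}[1]{#1\langle\!\langle Y\rangle\!\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Equations over noncommutative power series]
{A local basis theorem for equations over noncommutative power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

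\begin{abstract}
We study algebraic geometry over the completion $H=\ser{P}$ of a free
associative algebra, in arbitrary characteristic. We prove that all
relations between finitely many series are determined by a finite amount
of data. Near any point, the relations of that point follow from finitely
many rank conditions. Over a countable field every algebraic set is
locally finitely defined on a dense open subset. The algebras $H$, over
all fields together, have only countably many finitely generated subrings
up to isomorphism. These are local and pointwise forms of geometrical
noetherianity. The global property is obtained only over finite fields
and under an additional bound on the solutions.
\end{abstract}

\maketitle

\centerline{INTRODUCTION}

\subsection{}
An algebra is \emph{geometrically noetherian} if every system of equations
over it in finitely many unknowns is equivalent to a finite subsystem.
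Commutative algebras have this property by Hilbert's basis theorem, and
free groups have it by a theorem of Guba \cite{Gu}. Plotkin
\cite[Problem~1]{Pl} asked what happens for free associative algebras. The
question was raised again in \cite[Problem~7.7]{DMR} and
\cite[Problem~1]{KM}.

Guba applies Hilbert's theorem to the entries of $2\times2$ matrices. A
free associative algebra is also approximated by matrices, but no single
size suffices, and Hilbert's theorem gives a different subsystem for each
size. So one needs a way to pass from one size to all sizes. This paper
gives such a passage. It works in every characteristic, and for power
series as well as for polynomials.

\subsection{}
Let $W=W(X)$ be the free algebra of the variety $\Ass$-$P$ on a finite set
of unknowns. Let $H=\ser{P}$ be the algebra of power series in a finite
set $Y$ of noncommuting letters, with its usual adic topology. A
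\emph{point} is a homomorphism $\mu:W\to H$. Evaluation on generic matrices
gives $H$ a skew field of fractions $F(H)$. A \emph{determinantal equation}
is a condition $\rk A^\mu\le r$, where $A$ is a matrix over $W$ and the
rank is taken over $F(H)$. Ordinary equations are the case $r=0$.

We prove the following.
\begin{enumerate}
\item[1)] Let $P$ be any field. Every point $\mu$ satisfies a finite system
of determinantal equations such that $\Ker\mu\subset\Ker\nu$ for all
solutions $\nu$ of this system close enough to $\mu$
(Theorem~\ref{local}).
\item[2)] Let $P$ be finite or countable. Every algebraic set over $H$ has
a dense open subset along which it is locally defined by finitely many
determinantal equations (Theorem~\ref{dense}).
\item[3)] As $P$ and $Y$ vary, the algebras $H$ have only countably many
finitely generated subrings, and the skew fields $F(H)$ have only
countably many finitely generated skew subfields, up to isomorphism
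(Theorem~\ref{count}).
\end{enumerate}
The series are arbitrary here, and the ideal $\Ker\mu$ need not be
finitely generated.

These results do not settle Plotkin's problem. For finite $P$ we show
where the remaining difficulty lies. Every system is equivalent to a
finite subsystem on any set of points for which the rank of each matrix is
detected by generic matrices of bounded size (Theorem~\ref{depth}). We have
not been able to remove this hypothesis.

\subsection{}
The main step is Theorem~\ref{main}, a noncommutative form of generic
smoothness. The tangent space to a rank condition is itself described by
a rank condition. Hence, once the tangent space has been made as small as
possible, it stays so on iterated extensions, and no further relation can
appear on them. Nothing is divided by a factorial, which is why the
characteristic plays no role.

The closest earlier results known to us are the implicit function theorems
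of Agler and McCarthy \cite{AM} and of Abduvalieva and
Kaliuzhnyi-Verbovetskyi \cite{AKV}. They start from given equations with a
nondegenerate derivative. Here the system is infinite, and the
nondegenerate equations have to be found. Noncommutative algebraic sets
need not be generically noncommutative manifolds \cite{Lu}. Our statement
is of a different kind: it concerns only extensions between modules in
general position with respect to each other.

Several tools are borrowed. The calculus of block triangular matrices is
standard in noncommutative function theory \cite{KV}. The divisibility of
ranks by the matrix size is the regularity lemma of Ivanyos, Qiao and
Subrahmanyam \cite{IQS}. We derive it from Amitsur's theorem, as Derksen
and Makam do \cite{DM}. The construction of a skew field of fractions of
$H$ from generic matrices is due to Klep, Vinnikov and Vol\v ci\v c
\cite{KVV}. Vector bundles of extensions over varieties of modules are
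used as in \cite{CBS}.

\subsection{}
Section~1 contains definitions. Sections~2 and~3 introduce matrix families
and their tangent spaces. The general theorems on such families are proved
in Section~4, and in Section~5 they are applied to power series.

\section{Basic definitions}

\subsection{Points and algebraic sets}
Fix a field $P$, its algebraic closure $\Om$, a set
$X=\{x_1,\dots,x_n\}$ and a finite set $Y$. We may and do assume
$|Y|\ge2$. Put $W=P\langle X\rangle$, $W_\Om=\Om\langle X\rangle$ and
$H=\ser{P}$. A point $\mu\in\Hom(W,H)$ extends to a homomorphism
$W_\Om\to\ser{\Om}$. We write $A^\mu$ for the image of a matrix $A$.

As in \cite{Pl}, a system $T\subset W$ defines the \emph{algebraic set}
$$T'=\{\mu\in\Hom(W,H)\mid T\subset\Ker\mu\}.$$
Let $\fm$ be the ideal of series without constant term. We write
$\nu\equiv\mu\pmod{\fm^l}$ if $x^\nu-x^\mu\in\fm^l$ for all $x\in X$. These
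congruences make $\Hom(W,H)$ a complete metric space. Topological terms for
sets of points refer to this metric. For sets of matrices over $\Om$ they
refer to the Zariski topology.

\subsection{Generic matrices and ranks}
Let $G=(G_y)_{y\in Y}$ be generic $d\times d$ matrices, and let $\Om[[G]]$
be the ring of commutative power series in their entries. A series $h$ has
a value $h(G)\in M_d(\Om[[G]])$. For a matrix $A$ over $W_\Om$ denote by
$r_d(A,\mu)$ the rank of $A^\mu(G)$ over the field of fractions of
$\Om[[G]]$.

We use Amitsur's theorem: the $\Om$-algebra generated by the $G_y$ is
contained in a skew field $\Delta_d\subset M_d(\Om(G))$ with the same unit
(\cite{Am}; see also \cite{DM}).

\begin{prop}\label{ranks}
{\rm(a)} The number $r_d(A,\mu)$ is divisible by $d$.

{\rm(b)} For every matrix $A$ over $W_\Om$ there are a matrix $\tilde A$
over $W$ and an integer $c\ge1$ such that
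$r_d(\tilde A,\mu)=c\,r_d(A,\mu)$ for all $d$ and $\mu$.

{\rm(c)} Fix $d$. If a series vanishes on generic block upper triangular
matrices with $m$ diagonal blocks of size $d$, for every $m\ge2$, then it
is zero.
\end{prop}

\begin{proof}
(a) The substitution $G\mapsto tG$ embeds $\Om[[G]]$ in $\Om(G)((t))$ and
takes every $h(G)$ into the skew field $\Delta_d((t))$. Gaussian
elimination shows that $r_d(A,\mu)$ is $d$ times the rank of $A^\mu(tG)$
over this skew field.

(b) Let the coefficients of $A$ lie in an extension $K$ of $P$ of finite
degree $c$. Obtain $\tilde A$ by applying the regular representation
$K\to M_c(P)$ to them. Let $\Delta\subset\Delta_d$ be the skew field
generated by $P$ and the $G_y$. It lies in $M_d(P(G))$, so
$K\otimes_P\Delta((t))$ embeds in $\Delta_d((t))$. Being a domain of
dimension $c$ over $\Delta((t))$, it is a skew field. Now $A^\mu(tG)$ is a
linear map of right vector spaces over it, and $\tilde A^\mu(tG)$ is the
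same map regarded over $\Delta((t))$.

(c) Suppose that the word $y_1\cdots y_k$ occurs in $h$. The case $k=0$ is
clear. Otherwise substitute
$y\mapsto\sum_{i:\,y_i=y}e_{i,i+1}\otimes I_d$, where the $e_{ij}$ are the
matrix units of size $k+1$. The block $(1,k+1)$ of the value of the degree
$k$ component of $h$ is the coefficient of this word times $I_d$.
\end{proof}

Specializing $G$ to block diagonal matrices gives
$r_{d+d'}\ge r_d+r_{d'}$. By Fekete's lemma the bounded sequence $r_d/d$
tends to its supremum. Its terms are integers. Hence
$$\rho_\mu(A)=\max_d\ r_d(A,\mu)/d$$
exists and is attained for all large $d$. By Proposition~\ref{ranks}(c),
an element $w\in W$ lies in $\Ker\mu$ if and only if $\rho_\mu(w)=0$.

\subsection{Determinantal equations}
The maps $h\mapsto h(tG)$ embed $H$ in a nonprincipal ultraproduct of the
skew fields $\Delta_d((t))$. Let $F(H)$ be the skew subfield generated by
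$H$. Then $\rho_\mu(A)$ is the rank of $A^\mu$ over $F(H)$.

\begin{defn}
A \emph{determinantal equation} is a pair consisting of a matrix $A$ over
$W$ and an integer $r$. A point $\mu$ is its solution if
$\rho_\mu(A)\le r$.
\end{defn}

By Proposition~\ref{ranks}(b), matrices over $W_\Om$ give no new
conditions, and we allow them too. The set of solutions is closed, since
each coefficient of each minor of $A^\mu(G)$ depends only on $\mu$ modulo
some power of $\fm$.

\section{Matrix families}

\subsection{Families and their hulls}
A \emph{module} of size $d\ge1$ is a tuple $M\in M_d(\Om)^n$. We regard it
as the space $\Om^d$ with an action of $W_\Om$, and we write $|M|=d$. A
$p\times q$ matrix $A$ over $W_\Om$ gives a linear map $A(M):M^q\to M^p$.

\begin{defn}
A \emph{matrix family} is a sequence of nonempty irreducible closed sets
$V_d\subset M_d(\Om)^n$, $d\ge1$, such that
\begin{enumerate}
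\item[1)] $M\oplus N\in V_{d+d'}$ whenever $M\in V_d$ and $N\in V_{d'}$;
\item[2)] for every matrix $A$ over $W_\Om$ the number
$r_d(A)=\max_{M\in V_d}\rk A(M)$ is divisible by $d$.
\end{enumerate}
\end{defn}

As before, $\rho(A)=\max_d r_d(A)/d$ is attained for all large $d$. We call
$\rho$ the \emph{rank function} of the family. For an arbitrary module $M$
put
$$\ve_A(M)=\rho(A)|M|-\rk A(M).$$
This number may be negative. Since the $V_d$ are irreducible,
$\rho(A\oplus B)=\rho(A)+\rho(B)$. Hence $\ve_{A\oplus B}=\ve_A+\ve_B$.

\begin{defn}
A module $M$ is \emph{$A$-regular} if $\ve_A(M)=0$. The \emph{hull} of the
family consists of the modules $M$ with $\ve_A(M)\ge0$ for all matrices $A$
over $W_\Om$. Its part of size $d$ is denoted by $\widehat V_d$.
\end{defn}

The set $\widehat V_d$ is closed and contains $V_d$. It may be reducible.
The $A$-regular modules form an open subset of it. Given finitely many
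matrices, for all large $d$ there is a module in $V_d$ which is regular for
all of them.

\subsection{The family of a point}
For a point $\mu$ write $\mu(G)=(x_1^\mu(G),\dots,x_n^\mu(G))$. The
polynomial functions on $M_d(\Om)^n$ which vanish at $\mu(G)$ form a prime
ideal. Let $V_d(\mu)$ be its zero set. Define $V_{d,m}(\mu)$ in the same
way, using generic block upper triangular matrices with $m$ diagonal blocks
of size $d$. This is an irreducible closed subset of $V_{dm}(\mu)$. It
consists of block upper triangular modules with diagonal blocks in
$V_d(\mu)$.

\begin{prop}\label{pointfamily}
The sets $V_d(\mu)$ form a matrix family with rank function $\rho_\mu$. For
$i<j$ the projection of $V_{d,m}(\mu)$ to the diagonal blocks $i$ and $j$
has dense image in $V_d(\mu)\times V_d(\mu)$.
\end{prop}

\begin{proof}
Let $G'$ and $G''$ be independent generic tuples of sizes $d$ and $d'$. The
map $\Om[[G']]\otimes_\Om\Om[[G'']]\to\Om[[G',G'']]$ is injective. Hence
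\begin{equation}\label{pair}
\vp(\mu(G'),\mu(G''))=0\quad\Longleftrightarrow\quad
\vp=0\ \text{ on }\ V_d(\mu)\times V_{d'}(\mu)
\end{equation}
for every polynomial function $\vp$ of two modules. This proves the last
assertion. Together with the specialization $G\mapsto G'\oplus G''$ it
proves condition~1). Comparing minors gives $r_d(A)=r_d(A,\mu)$, so
condition~2) is Proposition~\ref{ranks}(a).
\end{proof}

\section{Tangent spaces}

In this section and the next one a matrix family is fixed. The letters
$A,B,C,D$ denote matrices over $W_\Om$.

\subsection{Extensions}
Two modules $M,N$ and a tuple $\xi\in\Hom_\Om(N,M)^n$ define a module $E$
by
$$x_i(E)=\begin{pmatrix}x_i(M)&\xi_i\\0&x_i(N)\end{pmatrix}.$$
After a permutation of rows and columns,
$$A(E)=\begin{pmatrix}A(M)&\partial A(\xi)\\0&A(N)\end{pmatrix}.$$
Here $\partial A(\xi)$ is linear in $\xi$ and in $A$, and for a monomial
\begin{equation}\label{leibniz}
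\partial(x_{i_1}\cdots x_{i_k})(\xi)=\sum_{j=1}^k
(x_{i_1}\cdots x_{i_{j-1}})(M)\ \xi_{i_j}\ (x_{i_{j+1}}\cdots x_{i_k})(N).
\end{equation}

\begin{defn}
The \emph{tangent space} $Z_A(M,N)$ consists of all $\xi$ such that
$\partial A(\xi)$ maps $\Ker A(N)$ into $\Img A(M)$. Its dimension is
denoted by $z_A(M,N)$.
\end{defn}

The rank of $A(E)$ is $\rk A(M)+\rk A(N)$ plus the rank of the induced map
$\Ker A(N)\to\Coker A(M)$. Therefore
\begin{equation}\label{subadd}
\ve_A(E)\le\ve_A(M)+\ve_A(N),\quad
\text{with equality if and only if }\xi\in Z_A(M,N).
\end{equation}
Clearly $Z_{A\oplus B}=Z_A\cap Z_B$, and $z_A$ is additive under direct sums
in each argument.

On a variety of pairs $(M,N)$ where the ranks of $A(M)$ and $A(N)$ are
constant, $Z_A$ is the kernel of a map of vector bundles
$$\Hom_\Om(N,M)^n\longrightarrow\Hom_\Om(\Ker A(N),\Coker A(M)).$$
So $z_A$ is upper semicontinuous there. Where $z_A$ is constant as well,
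$Z_A$ is a vector bundle.

\subsection{Derived matrices}
The next proposition expresses the dimension of a tangent space through
ranks.

\begin{prop}\label{derived}
{\rm(a)} For every matrix $A$ and module $N$ there are a matrix $A^N$ and
an integer $\gamma$ such that
$$z_A(M,N)=\gamma|M|+\ve_{A^N}(M)\quad\text{for all $A$-regular modules }M.$$

{\rm(b)} For every matrix $A$ and module $M$ there are a matrix ${}^M\!A$
and an integer $\gamma'$ such that
$$z_A(M,N)=\gamma'|N|+\ve_{{}^M\!A}(N)\quad
\text{for all $A$-regular modules }N.$$
The modules are not required to lie in the hull.
\end{prop}

\begin{proof}
Let $A$ be of size $p\times q$.

(a) Choose a basis $(b_j)$ of $N$ and a basis $v_1,\dots,v_s$ of
$\Ker A(N)$. Consider the linear system
$$A(M)\eta_k+\partial A(\xi)v_k=0,\qquad k=1,\dots,s,$$
whose unknowns are the vectors $\xi_ib_j\in M$ and $\eta_k\in M^q$. By
\eqref{leibniz}, each component of $\partial A(\xi)v_k$ has the form
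$\sum u_{ij}(M)\,\xi_ib_j$, where the $u_{ij}\in W_\Om$ do not depend on
$M$. So the solution space is $\Ker A^N(M)$ for a fixed matrix $A^N$ with
$q'=n|N|+sq$ columns. (If $s=0$, take a zero row.)

The solution space projects onto $Z_A(M,N)$ with kernel $(\Ker A(M))^s$.
For an $A$-regular $M$ this gives
$$(q'-\rho(A^N))|M|+\ve_{A^N}(M)=z_A(M,N)+s(q-\rho(A))|M|.$$

(b) Let $\lambda_1,\dots,\lambda_s$ be a basis of the functionals on $M^p$
which vanish on $\Img A(M)$. Then $\xi\in Z_A(M,N)$ if and only if there
are functionals $\theta_k$ on $N^p$ with
$$\theta_kA(N)+\lambda_k\partial A(\xi)=0,\qquad k=1,\dots,s.$$
The unknowns are now the $\theta_k$ and the rows of the $\xi_i$. By
\eqref{leibniz}, the solution space is the left kernel of ${}^M\!A(N)$ for a
matrix ${}^M\!A$ independent of $N$. Count dimensions as in (a), with left
kernels in place of kernels.
\end{proof}

\subsection{The dimension of a family}

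\begin{prop}\label{dimension}
There is an integer $e$, $0\le e\le n$, with the following properties.

{\rm(a)} For every matrix $A$ and all $A$-regular modules $M,N$ of the hull,
$$z_A(M,N)\ge e|M||N|.$$

{\rm(b)} For some $A$ and $d$ there are $A$-regular modules $M,N\in V_d$
with $z_A(M,N)=ed^2$.
\end{prop}

\begin{proof}
Suppose that $V_d$ and $V_{d'}$ both contain $A$-regular modules. Let
$z_A(d,d')$ be the least value of $z_A$ on pairs of $A$-regular modules in
$V_d\times V_{d'}$, and let it be attained at $(M,N)$. By
Proposition~\ref{derived}(a), $M$ minimizes $\ve_{A^N}$ on a dense open
subset of $V_d$. Hence $\ve_{A^N}(M)=\rho(A^N)d-r_d(A^N)$, and $d$ divides
$z_A(d,d')$. By Proposition~\ref{derived}(b), so does $d'$.

Thus $z_A(d,d')/dd'$ is an integer between $0$ and $n$ whenever $d$ and
$d'$ are coprime. Let $e$ be the least of these integers, over all $A$ and
all such coprime pairs.

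(a) First let $N$ be an $A$-regular module in some $V_{d'}$, and take
$\gamma$ from Proposition~\ref{derived}(a). Choose a large $d$ coprime to
$d'$ and a module $M_0\in V_d$ regular for $A$ and $A^N$. Then
$\gamma d=z_A(M_0,N)\ge edd'$. So for every $A$-regular $M$ in the hull
$$z_A(M,N)\ge\gamma|M|\ge e|M||N|.$$
Now fix such an $M$, and take $\gamma'$ from Proposition~\ref{derived}(b).
Choose a large $d'$ and a module $N_0\in V_{d'}$ regular for $A$ and
${}^M\!A$. By the case already treated, $\gamma'd'=z_A(M,N_0)\ge e|M|d'$. So
$z_A(M,N)\ge\gamma'|N|\ge e|M||N|$ for every $A$-regular $N$ in the hull.

(b) Let the minimum $e$ be attained by $A$ on modules $M_1\in V_{d_1}$ and
$N_1\in V_{d_2}$. Take $d=d_1d_2$, $M=M_1^{\oplus d_2}$ and
$N=N_1^{\oplus d_1}$.
\end{proof}

\begin{defn}
An ordered pair $(M,N)$ of $A$-regular modules of the hull is
\emph{$A$-smooth} if $z_A(M,N)=e|M||N|$.
\end{defn}

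By semicontinuity and Proposition~\ref{dimension}(a), the $A$-smooth pairs
form an open subset of $\widehat V_d\times\widehat V_{d'}$.

\section{Triangular modules}

\subsection{The extension theorem}

\begin{thm}\label{main}
Let $E$ be a block upper triangular module whose diagonal blocks
$M_1,\dots,M_m$ are $A$-regular modules of the hull. Suppose that
$(M_i,M_j)$ is $A$-smooth for all $i<j$, and that
$$\rk A(E)\le\rho(A)|E|.$$
Then $E$ is $B$-regular for every matrix $B$ for which all the $M_i$ are
$B$-regular. In particular, $w(E)=0$ for all $w\in W_\Om$ with $\rho(w)=0$.

Moreover, if $m\ge2$ and $E_0$ is the submodule formed by the first $m-1$
blocks, then $E_0$ is $A$-regular and $z_A(E_0,M_m)=e|E_0||M_m|$.
\end{thm}

\begin{proof}
We use induction on $m$, for all $B$ at once. The case $m=1$ is trivial.
Let $m\ge2$, put $N=M_m$, and let $\xi$ be the tuple which defines $E$ from
$E_0$ and $N$. By \eqref{subadd},
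$$0\le\ve_A(E)\le\ve_A(E_0)\le\sum_{i<m}\ve_A(M_i)=0.$$
So the induction hypothesis applies to $E_0$, and $\xi\in Z_A(E_0,N)$.

Let all the $M_i$ be $B$-regular, and put $C=A\oplus B$. All the $M_i$ are
$C$-regular. For $i<m$, Proposition~\ref{dimension}(a) gives
$$e|M_i||N|\le z_C(M_i,N)\le z_A(M_i,N)=e|M_i||N|.$$

Let $D$ be either $A$ or $C$, and take $D^N$ and $\gamma$ from
Proposition~\ref{derived}(a). Applying Proposition~\ref{dimension}(a) to $N$
and a module of the family regular for $D$ and $D^N$, we get
$\gamma\ge e|N|$. On the other hand, for $i<m$,
$$e|M_i||N|=z_D(M_i,N)=\gamma|M_i|+\ve_{D^N}(M_i),$$
and the last term is nonnegative because $M_i$ lies in the hull. Hence
$\gamma=e|N|$, and $M_1,\dots,M_{m-1}$ are $D^N$-regular.

By the induction hypothesis, $E_0$ is regular for both $D$ and $D^N$.
Therefore
$$z_D(E_0,N)=\gamma|E_0|=e|E_0||N|.$$
This holds for $D=A$ and for $D=C$. So the inclusion
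$Z_C(E_0,N)\subset Z_A(E_0,N)$ is an equality, and $\xi\in Z_B(E_0,N)$. By
\eqref{subadd} and the induction hypothesis,
$\ve_B(E)=\ve_B(E_0)+\ve_B(N)=0$.

Finally, if $\rho(w)=0$, then a module is $w$-regular exactly when $w$
vanishes on it, and all modules of the hull are $w$-regular.
\end{proof}

\subsection{Admissible modules}
From now on $A$ and $d$ are as in Proposition~\ref{dimension}(b). For
$k\ge1$ let $\cT_{k,m}$ be the set of modules which satisfy the hypotheses
of Theorem~\ref{main} and have $m$ diagonal blocks, all in $V_{kd}$. We
call the modules in the sets $\cT_{1,m}$ \emph{admissible}. Their
definition involves only the finite data
\begin{equation}\label{data}
n,\quad A,\quad\rho(A),\quad e,\quad d,\quad V_d.
\end{equation}

\begin{prop}\label{admissible}
Every admissible module lies in the hull.
\end{prop}

\begin{proof}
The $A$-smooth pairs in $V_{kd}\times V_{kd}$ form an open set. It is
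nonempty, since it contains $(M^{\oplus k},N^{\oplus k})$ for the pair of
Proposition~\ref{dimension}(b). So the direct sum of a general $m$-tuple of
modules in $V_{kd}$ belongs to $\cT_{k,m}$.

The set $\cT_{k,1}$ is open in $V_{kd}$. For $m\ge2$ the map
$E\mapsto(E_0,M_m)$ takes $\cT_{k,m}$ onto the open subset of
$\cT_{k,m-1}\times V_{kd}$ where all the pairs $(M_i,M_m)$, $i<m$, are
$A$-smooth. Its fibres are the spaces $Z_A(E_0,M_m)$, and they have
constant dimension by Theorem~\ref{main}. So this map is a vector bundle,
and by induction $\cT_{k,m}$ is irreducible.

Given $B$, choose $k$ so that $V_{kd}$ contains $B$-regular modules. The
modules with $B$-regular diagonal blocks form a nonempty open subset of
$\cT_{k,m}$, and they are $B$-regular by Theorem~\ref{main}. Hence
$\ve_B\ge0$ on all of $\cT_{k,m}$. If $E\in\cT_{1,m}$, then $E^{\oplus k}$
is isomorphic to a module in $\cT_{k,m}$ with diagonal blocks
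$M_i^{\oplus k}$. Thus $k\,\ve_B(E)\ge0$.
\end{proof}

\subsection{A finite criterion}

\begin{thm}\label{criterion}
For every matrix family there are matrices $A_0,\dots,A_s$, an integer $d$,
and a polynomial function $\vp$ of two modules of size $d$, not identically
zero on $V_d\times V_d$, with the following property. Suppose that a point
$\nu\in\Hom(W,H)$ satisfies
\begin{enumerate}
\item[1)] $\rho_\nu(A_i)\le\rho(A_i)$ for $i=0,\dots,s$;
\item[2)] $\vp$ is not identically zero on $V_d(\nu)\times V_d(\nu)$.
\end{enumerate}
Then $w^\nu=0$ for every $w\in W$ with $\rho(w)=0$.
\end{thm}

\begin{proof}
Take $A_0=A$ and $d$ as above. By Hilbert's basis theorem, $\widehat V_d$ is
defined by finitely many conditions $\ve_{A_i}\ge0$, $i=1,\dots,s$. The
$A$-smooth pairs form an open subset of $\widehat V_d\times\widehat V_d$
which meets $V_d\times V_d$. Choose $\vp$ vanishing on its complement in
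$\widehat V_d\times\widehat V_d$ but not on all of $V_d\times V_d$.

Let $\nu$ satisfy 1) and 2), and let $m\ge2$. By 1),
$V_d(\nu)\subset\widehat V_d$, and $\rk A(E)\le\rho(A)|E|$ for all
$E\in V_{d,m}(\nu)$. By 2) and Proposition~\ref{pointfamily}, on a dense
open subset of $V_{d,m}(\nu)$ the diagonal blocks satisfy
$\vp(M_i,M_j)\ne0$ for all $i<j$. Theorem~\ref{main} applies to the modules
in this subset. So $w$ vanishes on $V_{d,m}(\nu)$. In other words, $w^\nu$
vanishes on generic block upper triangular matrices with $m$ blocks. By
Proposition~\ref{ranks}(c), $w^\nu=0$.
\end{proof}

\section{Geometry over the algebra of power series}

\subsection{The local basis theorem}

\begin{thm}\label{local}
Let $P$ be any field and $\mu\in\Hom(W,H)$. There are a finite system
$S_\mu$ of determinantal equations satisfied by $\mu$, and an integer $l$,
such that $\Ker\mu\subset\Ker\nu$ for every solution $\nu$ of $S_\mu$ with
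$\nu\equiv\mu\pmod{\fm^l}$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{criterion} to the family of $\mu$, and let $S_\mu$ consist
of its conditions~1). By \eqref{pair}, the commutative power series
$\vp(\mu(G'),\mu(G''))$ is nonzero. Choose $l$ greater than its order. If
$\nu\equiv\mu\pmod{\fm^l}$, then $\vp(\nu(G'),\nu(G''))$ has the same terms
of degree less than $l$. So it is nonzero, and condition~2) holds.
\end{proof}

\begin{thm}\label{dense}
Let $P$ be finite or countable, and let $\cA=T'$ be an algebraic set over
$H$. There is a dense open subset of $\cA$, each point of which has a
neighbourhood $U$ in $\Hom(W,H)$ such that $\cA\cap U$ is the set of
solutions in $U$ of a finite system of determinantal equations.
\end{thm}

\begin{proof}
The points of $\cA$ with this property form an open subset. We show that it
meets every nonempty open subset $O$ of $\cA$.

The set $\cA$ is closed, hence complete, and there are only countably many
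finite systems. By Baire's theorem there is a system $S$ such that the
points $\mu$ with $S_\mu=S$ are dense in some nonempty open subset $O_1$ of
$O$. The set of solutions of $S$ is closed, so it contains $O_1$.

Take $\mu\in O_1$ with $S_\mu=S$, and a ball $U$ around $\mu$ so small that
$\cA\cap U\subset O_1$ and Theorem~\ref{local} applies in $U$. All points of
$\cA\cap U$ satisfy $S$. Conversely, if $\nu\in U$ satisfies $S$, then
$T\subset\Ker\mu\subset\Ker\nu$.
\end{proof}

\subsection{Finitely generated subalgebras}

\begin{thm}\label{determined}
Let $P$ be any field and $\mu\in\Hom(W,H)$. For every matrix $B$ over
$W_\Om$,
$$\rho_\mu(B)=\sup_E\ \rk B(E)/|E|,$$
where $E$ runs over the admissible modules of the family of $\mu$. Thus
$\rho_\mu$ and $\Ker\mu$ are determined by the finite data \eqref{data}.
\end{thm}

\begin{proof}
The supremum is at most $\rho_\mu(B)$ by Proposition~\ref{admissible}. By
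Proposition~\ref{pointfamily}, admissible modules are dense in each
$V_{d,m}(\mu)$. So it suffices to find modules in the sets $V_{d,m}(\mu)$ on
which the ratio approaches $\rho_\mu(B)$.

Put $r=\rho_\mu(B)$, and choose a multiple $q$ of $d$ with $r_q(B,\mu)=rq$.
For generic $G$ of size $q$, some minor of $B^\mu(G)$ of size $rq$ is
nonzero. Choose a tuple $G_0$ over $\Om$ for which this minor remains
nonzero under $G\mapsto tG_0$. Let $c$ be its order in $\Om[[t]]$.

Let $Y$ act on $(\Om[t]/(t^l))^q$ by $tG_0$. In a suitable basis this action
is given by a strictly upper triangular tuple $J$. The module $E=\mu(J)$
lies in $V_{d,m}(\mu)$ for $m=ql/d$. Indeed, a polynomial which vanishes on
this set vanishes at $\mu(\tau J)$ for an indeterminate $\tau$. The entries
of $\mu(\tau J)$ are polynomials in $\tau$, so we can put $\tau=1$.

The map $B(E)$ is the reduction of $B^\mu(tG_0)$ modulo $t^l$. The Smith
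normal form gives $\rk B(E)\ge rql-c=r|E|-c$. Now let $l\to\infty$.
\end{proof}

\begin{thm}\label{count}
Let $P$ run over all fields and $Y$ over all finite sets. Up to isomorphism,
the algebras $H=\ser{P}$ have only countably many finitely generated
subrings, and the skew fields $F(H)$ have only countably many finitely
generated skew subfields. For a fixed finite or countable field $P$ the
same holds for finitely generated $P$-subalgebras of the algebras $H$.
\end{thm}

\begin{proof}
If $P$ is finite or countable, there are only countably many data
\eqref{data}. By Theorem~\ref{determined} there are only countably many
ideals $\Ker\mu$. This proves the last assertion.

In general, the coefficients of $A$ and of finitely many equations of $V_d$
lie in a finitely generated subfield $P_0\subset\Om$. Let $B$ be a matrix
over $\mathbb Z\langle X\rangle$. The admissible modules of a given size on
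which $B$ has a given rank form a constructible set defined over $P_0$. By
the Nullstellensatz, whether this set is empty does not depend on the
algebraically closed field containing $P_0$. So the restriction of
$\rho_\mu$ to $\mathbb Z\langle X\rangle$ depends only on the isomorphism
type of $P_0$ together with the data. There are countably many such types.

This restriction determines the kernel of $\mathbb Z\langle X\rangle\to H$,
and hence the subring generated by the $x_i^\mu$. It also determines the
skew subfield which they generate. This is Cohn's theorem: a skew field
generated by the image of a ring $R$ is determined by the set of square
matrices over $R$ which become invertible in it \cite[\S7.2]{Co}. Finally,
every finitely generated skew subfield of $F(H)$ lies in one generated by
finitely many series. The latter is countable, so it has only countably
many finite subsets.
\end{proof}

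An augmented algebra is \emph{parafree} if it is residually nilpotent and
there is a homomorphism to it from a free algebra of finite rank which
induces isomorphisms modulo all powers of the augmentation ideals
\cite{IL}. Such an algebra embeds in some $H$. Finitely generated parafree
algebras can be homologically very far from free ones; see \cite{IL} and
\cite{IM}.

\begin{cor}
Over a finite or countable field there are only countably many finitely
generated parafree algebras, up to isomorphism.
\end{cor}

\begin{cor}
Let $P$ be finite. For arbitrary series $h_1,\dots,h_n\in H$, computable or
not, the set of $w\in W$ with $w(h_1,\dots,h_n)\ne0$ is recursively
enumerable.
\end{cor}

\begin{proof}
By Theorem~\ref{determined} this is the set of $w$ which are nonzero on some
admissible module. The field $\Om$ is computable, and admissibility can be
tested from the data \eqref{data}.
\end{proof}

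\subsection{Finite subsystems}

\begin{defn}
A set $\cA\subset\Hom(W,H)$ has \emph{bounded depth} if for every matrix $B$
over $W$ there is an integer $d$ such that $r_d(B,\mu)=d\rho_\mu(B)$ for all
$\mu\in\cA$.
\end{defn}

By Proposition~\ref{ranks}(b), the same then holds for matrices over
$W_\Om$.

\begin{thm}\label{depth}
Let $P$ be finite and let $\cA$ have bounded depth. Every system
$T\subset W$ has a finite subsystem $T_0$ with $T_0'\cap\cA=T'\cap\cA$.
\end{thm}

\begin{proof}
Suppose not. Enumerate $T$, and choose $\mu_i\in\cA\setminus T'$ satisfying
the first $i$ equations. Fix a nonprincipal ultrafilter on the indices;
``almost all'' refers to it. The polynomial functions which vanish on
$V_d(\mu_i)$ for almost all $i$ form a prime ideal. Let $V_d$ be its zero
set. The ideal is finitely generated, so for each $d$ we have
$V_d(\mu_i)\subset V_d$ for almost all $i$.

We claim that a polynomial function $\vp$ which is nonzero on
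$V_d\times V_{d'}$ is nonzero on $V_d(\mu_i)\times V_{d'}(\mu_i)$ for almost
all $i$. On $V_d\times V_{d'}$ write $\vp=\sum u_j\otimes v_j$, where the
$u_j$ are linearly independent on $V_d$ and the $v_j$ are linearly
independent on $V_{d'}$. Their coefficients lie in a finite field
$P_1\supset P$. The series $u_j(\mu_i(G))$ have coefficients in $P_1$, so if
they are linearly dependent over $\Om$, they are dependent over $P_1$. There
are only finitely many nontrivial linear combinations over $P_1$, and each
is nonzero for almost all $i$. Hence the $u_j$ are independent on
$V_d(\mu_i)$ for almost all $i$. The same holds for the $v_j$, and the claim
follows.

The claim shows that the $V_d$ are closed under direct sums. Comparing
minors, for each $B$ and $d$ we get $r_d(B)=r_d(B,\mu_i)$ for almost all
$i$. So the $V_d$ form a matrix family. Let $\rho$ be its rank function.
Then $\rho(w)=0$ for all $w\in T$. Since the depth is bounded, for each $B$
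we have $\rho_{\mu_i}(B)\le\rho(B)$ for almost all $i$.

Thus almost all $\mu_i$ satisfy both conditions of
Theorem~\ref{criterion}. These points lie in $T'$, a contradiction.
\end{proof}

\subsection{Examples. Problems}

\textbf{1.} Theorems~\ref{local} and~\ref{determined} do not come from
finite generation of $\Ker\mu$. We recall a classical example from the
theory of free monoids. Let $\mu$ send $x_1,\dots,x_6$ to the words
$$ua,\quad ba,\quad v,\quad u,\quad ab,\quad av$$
in four letters $a,b,u,v$. Then $x_1x_2^ix_3-x_4x_5^ix_6\in\Ker\mu$ for all
$i$. The ideal $\Ker\mu$ is spanned by differences of words with the same
image, and no proper factor of $x_1x_2^ix_3$ has the same image as another
word. So $\Ker\mu$ is not finitely generated.

\textbf{2.} Approximation by matrices alone does not give
Theorem~\ref{count}. Let $P$ be countable and let $I$ be a set of positive
integers. The algebra $P\langle a,b\rangle/(ab^ia\mid i\in I)$ is graded, so
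it embeds in $\prod_dM_d(P)$. Different sets $I$ give different ideals.
Hence this product has continuum many nonisomorphic subalgebras with two
generators.

\textbf{3.} The set of all points does not have bounded depth, even if only
polynomial points are taken. The standard polynomial of degree $2i$ in
$ab,ab^2,\dots,ab^{2i}$ is a nonzero element of $P\langle a,b\rangle$, and it
vanishes on $i\times i$ matrices by the Amitsur--Levitzki theorem. By
Theorem~\ref{depth}, over a finite field every sequence of points
witnessing a failure of geometrical noetherianity must have unbounded
depth.

\begin{prob}
Is Theorem~\ref{depth} true for $\cA=\Hom(W,H)$? A positive answer would
show that free associative algebras over finite fields are geometrically
noetherian.
\end{prob}

\begin{prob}
Can the system $S_\mu$ in Theorem~\ref{local} always be chosen to consist of
ordinary equations?
\end{prob}

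\end{document}
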